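\documentclass[10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cat}{{}^\frown}

\begin{document}

\title{An explicit right-c.e.\ Stone space with no computable copy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazhenov, Harrison-Trainor and Melnikov showed that an effectively compact, right-c.e.\ metrized Stone space need not be homeomorphic to a computably metrized space. They derived this from Feiner's theorem on c.e.\ Boolean algebras and two effective versions of Stone duality. We give a short, self-contained proof which uses none of these results. The space is the closure of an explicitly defined co-c.e.\ tree, and the verification consists of a quantifier count and a calculation of Cantor--Bendixson derivatives. Feiner's theorem follows as a corollary.
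\end{abstract}

\keywords{Stone space, computable Polish space, right-c.e.\ metric, Cantor--Bendixson derivative}
\subjclass{03D78, 03D45}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the comparison of effective presentations of Polish spaces up to homeomorphism. The first separation results of this kind were obtained in \cite{HTMN,HKS}, and many more are now known; see \cite{MN,KMN}. Several of them were proved by transferring a difficult theorem of computable algebra along an effective duality. One such result is the first main theorem of Bazhenov, Harrison-Trainor and Melnikov \cite{BHM}. We give a direct proof of it, in the strongest form established there.

\begin{theorem}[\cite{BHM}]\label{thm:main}
There is a Stone space $X$ such that:
\begin{enumerate}
\item $X$ has a right-c.e.\ metrization, whose basic balls make $X$ an effectively compact computable topological space;
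\item no computably metrized Polish space is homeomorphic to $X$.
\end{enumerate}
\end{theorem}

This contains Theorem~1.1 and Corollary~1.2 of \cite{BHM}, together with the effective compactness supplied by Theorem~3.1 of that paper. The results of \cite{BHM} on categoricity and on Banach spaces are independent of it, and we do not treat them.

The substance of the theorem lies in the right-c.e.\ metric and in effective compactness, because a computable topological presentation alone is now known to say very little about a space \cite{MN,BMN,HMN}.\footnote{When basic sets are allowed to be empty, as in \cite{BHM}, a folklore argument shows this. Given any countable base $(U_i)$, index $\bigcap_{i\in F}U_i$ by the finite set $F$. The intersection of the sets with indices $F$ and $G$ has index $F\cup G$. So every compact Polish space is a computable topological space. There are uncountably many of them up to homeomorphism, and only countably many are computably metrizable.} Another right-c.e.\ space with no computable copy is given in \cite{KMN}. That space is also left-c.e., so by \cite{MN} it is not a Stone space.

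\medskip

The proof in \cite{BHM} has three ingredients. The first is Feiner's c.e.\ presented Boolean algebra with no computable copy \cite{Feiner}. Its construction in the book \cite{DM}, summarised in \cite[Section~3.1]{BBGKM}, requires $\Delta^0_2$ linear orders whose isomorphism types, $\mathbb Z^n\mathbb Q$ or $\mathbb Z^{n+1}$, are dictated by arithmetical conditions. The second is a duality between c.e.\ algebras and effectively compact right-c.e.\ spaces, based on \cite{OS}. The third is the theorem of \cite{HTMN} that a computably metrized Stone space has a computably presentable dual algebra, which in turn rests on the work of Downey and Jockusch \cite{DJ}.

Our proof needs only compactness and the elementary properties of the arithmetical hierarchy. It involves no Boolean algebras, no isomorphism theorems and no construction by stages. The first ingredient above becomes a consequence.

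\begin{corollary}[Feiner \cite{Feiner}]\label{cor:feiner}
Some c.e.\ presented Boolean algebra has no computable copy.
\end{corollary}

We borrow several ideas. Diagonalising against the $e$-th presentation at an arithmetical level that grows with $e$, and using perfect sets as separators, go back to Feiner. The work closest to ours is Bosserhoff's construction of a computable compact subspace of $[0,1]$ with no computably compact copy \cite{Bos}. He marks points by attaching intervals to them, uses the quantifier $\exists^\infty$ to make a variant of their Cantor--Bendixson rank equal to $n$ or $n+1$, and bounds the complexity of the set of marked ranks. We follow the same plan. The fact that a derivative costs two quantifiers appears in \cite[Section~3]{HKS}, and the retraction in Lemma~\ref{lem:tree} is a static version of the collapsing of points in \cite[Section~3.1]{BHM}.

Bosserhoff's invariant is defined through connected components, and his upper bound assumes computable compactness. What we add is an invariant (Definition~\ref{def:type}) which makes the plan work for a Stone space and against every computable metrization, together with a tree presentation in which both the coding and the right-c.e.\ metric can be written down at once.

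\section{Preliminaries}

\subsection{Effective presentations}
Our terminology is that of \cite{BHM}. A \emph{metrization} of a Polish space consists of a complete compatible metric $d$ and a dense sequence $(\alpha_i)_{i\in\omega}$ of \emph{special points}, possibly with repetitions. It is \emph{right-c.e.}\ if the relation $d(\alpha_i,\alpha_j)<q$ is c.e.\ in $i,j\in\omega$ and $q\in\mathbb Q$. It is \emph{computable} if the relation $d(\alpha_i,\alpha_j)>q$ is c.e.\ as well. A \emph{basic ball} is an open ball $B(\alpha_i,q)$ with $q>0$ rational, and it is given by the pair $(i,q)$.

A \emph{computable topological space} is a $T_0$-space with a numbered base in which the intersection of two basic sets is, uniformly, the union of a c.e.\ family of basic sets. A compact space of this kind is \emph{effectively compact} if its finite covers by basic sets form a c.e.\ set.

For a subset $A$ of a metric space, $\overline A$ is its closure and $A'$ is the set of its accumulation points. We put $A^{(0)}=A$ and $A^{(k+1)}=(A^{(k)})'$.

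\subsection{A normal form}
We write $\exists^\infty$ for ``there are infinitely many''. The next lemma is due to Kreisel, Shoenfield and Wang; see \cite[Theorem~14.XVIII]{Rogers}. We include a proof, which shows that it is uniform in $n$.

\begin{lemma}\label{lem:normal}
From $n$ and a $\Pi^0_{2n+1}$ sentence $\theta$ one can compute an index of a co-c.e.\ set $L\subseteq\omega^n$ such that
\[
\theta\iff \exists^\infty i_1\cdots\exists^\infty i_n\ (i_1,\dots,i_n)\in L .
\]
\end{lemma}

\begin{proof}
By induction, it is enough to rewrite a $\Pi^0_{k+2}$ formula, with $k\ge1$ and parameters allowed, effectively as $\exists^\infty i\,\chi(i)$ with $\chi\in\Pi^0_k$. Let the formula be $\forall x\,\exists y\,\forall z\,\varphi(x,y,z)$, where $\varphi\in\Sigma^0_{k-1}$. Call $(z_0,\dots,z_{y-1})$ a \emph{certificate} for $x$ if $\forall z\,\varphi(x,y,z)$ holds and, for each $u<y$, $z_u$ is the least $z$ with $\neg\varphi(x,u,z)$. This is a $\Pi^0_k$ condition. There is exactly one certificate for $x$ if $\exists y\,\forall z\,\varphi(x,y,z)$, and there is none otherwise.

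Let $\chi(i)$ say that $i$ is the code of a sequence $(c_0,\dots,c_m)$ in which each $c_x$ is a certificate for $x$. There is at most one such sequence of each length. So there are infinitely many exactly when every $x$ has a certificate.
\end{proof}

\subsection{The space of a tree}
Let $Z=\omega^{\le\omega}$ be the set of finite and infinite sequences of natural numbers, and let $\lambda$ be the empty sequence. We identify $Z$ with Cantor space by coding each entry $i$ as $0^i1$ and padding finite sequences with zeros. For a finite string $\sigma$, the set $[\sigma]$ of its extensions in $Z$, including $\sigma$ itself, is then clopen. Put $w(\sigma)=2^{-\ell}$, where $\ell$ is the length of the unpadded code of $\sigma$. Where two binary sequences first differ, one of them has a $1$, which ends the code of a string. Hence the usual ultrametric is
\[
d(x,y)=\max\{w(\sigma):\sigma\text{ is an initial segment of exactly one of }x,y\},\qquad\max\emptyset=0 .
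\]

A \emph{tree} is a non-empty set $T\subseteq\omega^{<\omega}$ closed under initial segments. Its closure in $Z$ is the Stone space
\[
\overline T=Z\setminus\bigcup_{\sigma\notin T}[\sigma],
\]
which consists of the nodes of $T$ \emph{and} the infinite paths through $T$. Every path is the limit of its initial segments. The sets $\{\sigma\}\cup\bigcup_{i\ge m}[\sigma\cat i]$, for $m\in\omega$, form a neighbourhood base at $\sigma$. Therefore
\begin{equation}\label{eq:iso}
\text{the isolated points of $\overline T$ are exactly the nodes with finitely many children in $T$.}
\end{equation}

\begin{lemma}\label{lem:tree}
If $T$ is a co-c.e.\ tree, then $\overline T$ satisfies \textup{(1)} of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Define a retraction $r\colon Z\to\overline T$ by sending each $x\notin\overline T$ to its longest initial segment in $T$. Then
\[
d(r(x),r(y))=\max\{w(\sigma):\sigma\in T\text{ is an initial segment of exactly one of }x,y\}\le d(x,y).
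\]
Take $\alpha_\tau=r(\tau)$, for $\tau\in\omega^{<\omega}$, as the special points. They exhaust $T$, so they are dense. For rational $q>0$, the inequality $d(\alpha_\tau,\alpha_\xi)<q$ says that finitely many strings, computed from $\tau,\xi,q$, lie outside $T$. Thus the metrization is right-c.e.

Let $B_1,B_2$ be basic balls of $\overline T$ with radii $q_1\le q_2$. Since $d$ is an ultrametric and $r$ does not increase distances,
\[
B_1\cap B_2=\bigcup_{\alpha_\tau\in B_1\cap B_2}B(\alpha_\tau,q_1),
\qquad
r^{-1}(B_1)=\bigcup_{\alpha_\tau\in B_1}\{x\in Z:d(x,\tau)<q_1\}.
\]
Both unions range over uniformly c.e.\ sets of strings $\tau$. The first equation shows that $\overline T$ is a computable topological space. The second shows that the preimages of basic balls are uniformly c.e.\ open in Cantor space. Finitely many basic balls cover $\overline T$ exactly when their preimages cover Cantor space, and by compactness this is a c.e.\ condition.
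\end{proof}

\section{A Stone space with no computable copy. Proof of Theorem~\ref{thm:main}}

\noindent\emph{Proof idea.}
By (\ref{eq:iso}), taking the derivative of a tree of finite height applies one quantifier $\exists^\infty$ to its top level. So a co-c.e.\ tree can record the truth value of a $\Pi^0_{2n+3}$ sentence in whether its root has rank $n$ or $n+1$. We mark the root by attaching a Cantor set to it. In a computably metrized compact space, the existence of a marked point of rank $n$ is only $\Sigma^0_{2n+2}$, which lets us diagonalise.

\subsection{The invariant}
Once a Cantor set is attached to a point, that point survives all derivatives. Its former rank must therefore be read from the nearby points outside the Cantor set.

\begin{definition}\label{def:type}
Let $M$ be a compact metrizable space. Let $S$ be the interior of the closure of the set of isolated points of $M$, and put $S_k=S\cap M^{(k)}$. A point of $M$ has \emph{type} $n\geq1$ if it belongs to $(S_{n-1})'\setminus\overline{S_n}$.
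\end{definition}

Homeomorphisms clearly preserve types. The set $S$ is defined with a fixed number of quantifiers, so for large $n$ it adds nothing to the count below.

\begin{lemma}\label{lem:upper}
From $e$ and $n\ge3$ one can compute a $\Sigma^0_{2n+2}$ sentence $\theta_{e,n}$ with the following property. If $e$ is an index of a computable metrization of a compact space $M$, then $\theta_{e,n}$ holds exactly when $M$ has a point of type $n$.
\end{lemma}

\begin{proof}
The formulas below can be written down for every $e$. We check their meaning when $e$ describes a compact space $M$.

The letters $B,D$ range over basic balls. Write $B(a,p)\Subset B(b,q)$ if $d(a,b)+p<q$, and call these balls \emph{formally disjoint} if $d(a,b)>p+q$. Both relations are c.e. The relation $D\Subset B$ implies $\overline D\subseteq B$, and it holds for all sufficiently small $D$ containing a given point of $B$. Formally disjoint balls are disjoint, and sufficiently small balls containing two given distinct points are formally disjoint.

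Say that $A\subseteq M$ is \emph{$\Sigma^0_k$-visible}, where $k\ge1$, if ``$B$ meets $A$'' is a $\Sigma^0_k$ property of $B$. By compactness, $B$ meets $A'$ exactly when $A\cap D$ is infinite for some $D\Subset B$, that is, when
\[
\exists D\Subset B\ \ \forall m\ \ \exists D_1,\dots,D_m\Subset D\ \ (\text{the $D_i$ are pairwise formally disjoint and each meets }A).
\]
So if $A$ is $\Sigma^0_k$-visible, then $A'$ is $\Sigma^0_{k+2}$-visible, uniformly. Every ball meets $M$, and hence $M^{(k)}$ is $\Sigma^0_{2k+1}$-visible.

Every isolated point is special, and ``$\alpha_j$ is isolated'' is the $\Sigma^0_2$ condition
\[
\exists m\,\forall l\ \big(d(\alpha_j,\alpha_l)<2^{-m}\to d(\alpha_j,\alpha_l)=0\big).
\]
Since $D$ is open and its special points are dense in it, ``$D\subseteq S$'' is the $\Pi^0_3$ condition
\[
\forall i\,\forall m\ \big(\alpha_i\in D\to\exists j\ (d(\alpha_i,\alpha_j)<2^{-m}\text{ and $\alpha_j$ is isolated})\big).
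\]
As $S$ is open, $B$ meets $S_k$ exactly when some $D\Subset B$ is contained in $S$ and meets $M^{(k)}$. Thus $S_k$ is $\Sigma^0_{2k+1}$-visible for all $k\ge2$.

For $n\ge3$ it follows that both $(S_{n-1})'$ and $S_n$ are $\Sigma^0_{2n+1}$-visible. The required sentence is
\[
\exists B\ \big(B\text{ meets }(S_{n-1})'\text{ and $B$ does not meet }S_n\big).\qedhere
\]
\end{proof}

\subsection{Construction}
Let $E$ and $O$ be the sets of even and odd natural numbers. For $e\in\omega$, put $n_e=2e+3$ and $\theta_e=\theta_{e,n_e}$. Regard $\theta_e$ as a $\Pi^0_{2(n_e+1)+1}$ sentence. Applying Lemma~\ref{lem:normal} and doubling all entries, we obtain uniformly co-c.e.\ sets $L_e\subseteq E^{n_e+1}$ such that
\[
\theta_e\iff\exists^\infty i_0\cdots\exists^\infty i_{n_e}\ (i_0,\dots,i_{n_e})\in L_e .
\]
Define
\[
T=\{\lambda\}\cup\bigcup_{e\in\omega}e\cat\big(E^{\le n_e}\cup L_e\cup O^{<\omega}\big)
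\qquad\text{and}\qquad X=\overline T .
\]

\subsection{Verification}
The tree $T$ is co-c.e., so Lemma~\ref{lem:tree} gives (1) of Theorem~\ref{thm:main}. To prove (2), we determine which types occur in $X$. Put
\[
p_e=\langle e\rangle,\qquad A_e=e\cat(E^{\le n_e}\cup L_e),\qquad C_e=e\cat O^{\le\omega}.
\]
The sets $A_e$ and $C_e$ are closed, they meet only in $p_e$, and their union is the clopen subset $X\cap[p_e]$ of $X$. In particular, $A_e\setminus\{p_e\}$ and $C_e\setminus\{p_e\}$ are open in $X$. The only remaining point of $X$ is $\lambda=\lim_e p_e$.

Let $\rho_e=n_e+1$ if $\theta_e$ is true, and let $\rho_e=n_e$ otherwise.

\begin{claim}\label{cl:rank}
We have $p_e\in A_e^{(k)}$ if and only if $k\le\rho_e$.
\end{claim}

\begin{proof}
By (\ref{eq:iso}), for every $m\ge0$ and $L\subseteq E^{m+1}$,
\[
(E^{\le m}\cup L)'=E^{<m}\cup\{\sigma\in E^m:\exists^\infty i\ \ \sigma\cat i\in L\}.
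\]
Apply this repeatedly to $E^{\le n_e}\cup L_e$. The root survives the first $n_e$ derivatives. The next derivative is $\{\lambda\}$ if $\theta_e$ is true and is empty otherwise. All further derivatives are empty. Finally, $x\mapsto e\cat x$ maps this tree homeomorphically onto $A_e$ and takes $\lambda$ to $p_e$.
\end{proof}

\begin{claim}\label{cl:S}
In the space $X$ we have $S=\bigcup_e(A_e\setminus\{p_e\})$.
\end{claim}

\begin{proof}
In any non-empty open subset of $A_e\setminus\{p_e\}$, a node of maximal length has only finitely many children, so it is isolated. Hence the open set $A_e\setminus\{p_e\}$ is contained in $S$. The open set $\bigcup_e(C_e\setminus\{p_e\})$ has no isolated points, by (\ref{eq:iso}), so it is disjoint from $S$. Being open, $S$ also misses the closure of this set, which contains every $p_e$ and hence $\lambda$.
\end{proof}

\begin{claim}\label{cl:types}
The types which occur in $X$ are exactly the numbers $\rho_e$, for $e\in\omega$.
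\end{claim}

\begin{proof}
A point of type $n$ lies in $\overline S$. It does not lie in $S$, because $S\cap(S_{n-1})'\subseteq S\cap X^{(n)}=S_n$. By Claim~\ref{cl:S}, it is therefore $\lambda$ or one of the points $p_e$.

The set $S\cap[p_e]=A_e\setminus\{p_e\}$ is open both in $X$ and in $A_e$, so the derivatives of these two spaces agree on it. That is, $S_k\cap[p_e]=A_e^{(k)}\setminus\{p_e\}$. Using Claim~\ref{cl:rank}, we get
\[
p_e\in\overline{S_k}\iff p_e\in(S_k)'\iff p_e\in A_e^{(k+1)}\iff k<\rho_e .
\]
Thus $p_e$ has type $\rho_e$ and no other type. Since $\rho_e\to\infty$, each $\overline{S_k}$ contains almost all of the points $p_e$, and so contains $\lambda$. Hence $\lambda$ has no type.
\end{proof}

Suppose that $e$ is an index of a computably metrized space homeomorphic to $X$. This space is compact, so by Lemma~\ref{lem:upper} the sentence $\theta_e$ is true exactly when $X$ has a point of type $n_e=2e+3$. But $\rho_j\in\{2j+3,2j+4\}$ for every $j$. By Claim~\ref{cl:types}, such a point exists exactly when $\rho_e=n_e$, that is, when $\theta_e$ is false. This contradiction proves Theorem~\ref{thm:main}.\qed

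\subsection{Proof of Corollary~\ref{cor:feiner}}
The complement of $X$ in Cantor space is c.e.\ open. By compactness, the clopen sets disjoint from $X$ form a c.e.\ ideal in the computable algebra of clopen subsets of Cantor space. The quotient is the algebra of clopen subsets of $X$, which is therefore c.e.\ presented.

Suppose that this algebra had a computable copy $\{b_0,b_1,\dots\}$. Write $b^1=b$, and write $b^0$ for the complement of $b$. By classical Stone duality, $X$ would be homeomorphic to the set of infinite paths, in the usual space $2^\omega$, through the tree
\[
\Big\{\sigma\in2^{<\omega}:\bigwedge_{i<|\sigma|}b_i^{\sigma(i)}\ne0\Big\}.
\]
This tree is computable and has no dead ends. The leftmost paths through its nodes are thus dense and uniformly computable. They give a computable metrization, contrary to Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{BBGKM25}

\bibitem[BBGKM25]{BBGKM}
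S.~Badaev, N.~Bazhenov, S.~Goncharov, B.~Kalmurzayev, and A.~Melnikov.
A non-computable c.e.\ closed subset of $[0,1]$.
arXiv:2508.06187, 2025.

\bibitem[BHTM23]{BHM}
N.~Bazhenov, M.~Harrison-Trainor, and A.~Melnikov.
Computable Stone spaces.
\emph{Ann. Pure Appl. Logic}, 174(9):103304, 2023. arXiv:2107.01536.

\bibitem[BMN24]{BMN}
N.~Bazhenov, A.~Melnikov, and K.~M. Ng.
Every $\Delta^0_2$ Polish space is computable topological.
\emph{Proc. Amer. Math. Soc.}, 152:3123--3136, 2024.

\bibitem[Bos25]{Bos}
V.~Bosserhoff.
A counterexample regarding c.e.\ closed subsets of $[0,1]$ under homeomorphisms.
arXiv:2508.00166, 2025.

\bibitem[DJ94]{DJ}
R.~Downey and C.~G. Jockusch.
Every low Boolean algebra is isomorphic to a recursive one.
\emph{Proc. Amer. Math. Soc.}, 122:871--880, 1994.

\bibitem[DM]{DM}
R.~Downey and A.~Melnikov.
\emph{Computable Structure Theory: A Unified Approach}.
Springer.

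\bibitem[Fei70]{Feiner}
L.~Feiner.
Hierarchies of Boolean algebras.
\emph{J. Symb. Log.}, 35(3):365--374, 1970.

\bibitem[HTMN20]{HTMN}
M.~Harrison-Trainor, A.~Melnikov, and K.~M. Ng.
Computability of Polish spaces up to homeomorphism.
\emph{J. Symb. Log.}, 85(4):1664--1686, 2020.

\bibitem[HKS23]{HKS}
M.~Hoyrup, T.~Kihara, and V.~Selivanov.
Degree spectra of homeomorphism type of compact Polish spaces.
\emph{J. Symb. Log.}, published online 2023. arXiv:2004.06872.

\bibitem[HMN]{HMN}
M.~Hoyrup, A.~Melnikov, and K.~M. Ng.
Computable topological presentations.
\emph{J. Symb. Log.}

\bibitem[KMN25]{KMN}
H.~T. Koh, A.~Melnikov, and K.~M. Ng.
Counterexamples in effective topology.
\emph{J. Symb. Log.}, published online 2025.

\bibitem[MN23]{MN}
A.~Melnikov and K.~M. Ng.
Separating notions in effective topology.
\emph{Internat. J. Algebra Comput.}, 33(8):1687--1711, 2023.

\bibitem[OS89]{OS}
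S.~P. Odintsov and V.~L. Selivanov.
Arithmetic hierarchy and ideals of enumerated Boolean algebras.
\emph{Siberian Math. J.}, 30(6):952--960, 1989.

\bibitem[Rog67]{Rogers}
H.~Rogers, Jr.
\emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\end{thebibliography}

\end{document}
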